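\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Sharp Decay and Scattering for Metastable States]{A Short Proof of Sharp Decay and $H^1$ Scattering for Metastable States of the Cubic Klein-Gordon Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider small solutions of the cubic Klein-Gordon equation on $\R^3$ with a potential that has one bound state. Under Fermi's golden rule, An and Soffer obtained upper and lower bounds of order $t^{-1/4}$ for the amplitude of the bound state, together with $H^1$ scattering. We give a short proof of these results from the linear $L^{p'}$--$L^p$ estimates alone. It uses one Banach algebra for the radiation and one energy identity for the bound state. For data of size $\e$, the lower bound holds once the initial amplitude exceeds a constant times $\e^3$. We show that this condition is optimal and that a nonzero initial amplitude is not enough.
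\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

A bound state of a linear wave equation oscillates forever. A nonlinearity can make it leak energy into the continuous spectrum. When the leak is slow, the result is called a metastable state.

\subsection{Physical Motivation}
Fermi's golden rule predicts the rate of the leak: it is the squared coupling to the continuum states of resonant frequency, weighted by their density. An oscillation of frequency $\Om$ and amplitude $\rho$, fed into a cubic nonlinearity, produces a source of frequency $3\Om$ and size $\rho^3$. If this source radiates, the emitted power is of order $\rho^6$. The stored energy is of order $\rho^2$, so one expects $(\rho^2)'\approx-\rho^6$ and $\rho\approx t^{-1/4}$. Our proof follows this energy balance.

\subsection{Mathematical Motivation}
We study real solutions of
\begin{equation}\label{NLKG}
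\partial_t^2u+B^2u=\lambda u^3,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{equation}
where $x\in\R^3$, $\lambda\in\R\setminus\{0\}$ and $B^2=-\Delta+V(x)+m^2$. We write $\la\cdot,\cdot\ra$ for the $L^2$ inner product and assume the following throughout.
\begin{itemize}
\item[(H1)] $V$ is real, and $|\partial^\alpha V(x)|\le C(1+|x|)^{-\sigma}$ for some $\sigma>5$ and all $|\alpha|\le2$.
\item[(H2)] Zero is not a resonance of $-\Delta+V$. The operator $B^2$ has continuous spectrum $[m^2,\infty)$ and exactly one eigenvalue. This eigenvalue $\Om^2\in(0,m^2)$ is simple, with real normalized eigenfunction $\psi$.
\item[(H3)] (\textit{Fermi's golden rule}) With $P_cf=f-\la f,\psi\ra\psi$,
\[
\Gamma:=\frac{\pi}{3\Om}\la P_c\psi^3,\delta(B-3\Om)P_c\psi^3\ra>0 .
\]
\end{itemize}

After Sigal's work \cite{Si} on the instability of bound states, Soffer and Weinstein \cite{SW} proved that the bound state component of a small solution is $O(t^{-1/4})$ and that the radiation is $O(t^{-3/4})$ in $L^8$. They used normal forms and local decay estimates for singular resolvents. Starting from their estimates, An and Soffer \cite{AS} obtained a matching lower bound and $H^1$ scattering.

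Bambusi and Cuccagna \cite{BC} proved scattering in the energy space, with many bound states, by Birkhoff normal forms. Lei, Liu and Yang \cite{LLY} refined that method to get two-sided decay rates, also when $3\Om<m$, and Fan \cite{Fa} recently carried it to two dimensions. L\'eger and Pusateri \cite{LP} treated the quadratic equation. These works address problems that we do not. Our aim is a short proof in the setting of \cite{SW,AS}.

\subsection{Main Results}
Decompose the solution as
\[
u=a(t)\psi+\eta,\quad \eta=P_cu,\qquad z:=\frac12\Big(a-\frac{i}{\Om}a'\Big)=\rho e^{i\theta},\quad \rho\ge0 .
\]
Then $u=2\rho\cos\theta\,\psi+\eta$, and $\rho,\theta$ are the amplitude and phase used in \cite{AS}. Put
\[
\kappa=\frac{3\lambda^2\Gamma}{\Om},\qquad
\|(u_0,u_1)\|_X=\|u_0\|_{W^{2,2}\cap W^{2,1}}+\|u_1\|_{W^{1,2}\cap W^{1,1}} .
\]
Constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $V,m,\lambda$.

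\begin{theorem}[Sharp Decay]\label{thm1}
There are $K\ge1$ and $\e_0>0$, depending only on $V,m,\lambda$, with the following property. If $\|(u_0,u_1)\|_X\le\e$ and $0<\e\le\e_0$, then the solution of \eqref{NLKG} exists for all $t\ge0$, and:

\noindent{\rm(a)} We have $\rho(t)\lesssim(1+t)^{-1/4}$ and $\|\eta(t)\|_{L^8}\lesssim(1+t)^{-3/4}$. As $t\to+\infty$, the quantity $(\kappa t)^{1/4}\rho(t)$ tends either to $0$ or to $1$.

\noindent{\rm(b)} If $\rho(0)\ge K\e^3$, then for all $t\ge0$
\begin{equation}\label{twosided}
\frac{\frac12\rho(0)}{(1+\kappa\rho(0)^4t)^{1/4}}\le\rho(t)\le\frac{\frac32\rho(0)}{(1+\kappa\rho(0)^4t)^{1/4}},
\end{equation}
and $\theta(t)-\Om t=O(t^{1/2})$ as $t\to+\infty$. The constants $\frac12$ and $\frac32$ can be replaced by $1\mp O(\e^{1/5}+\e^3/\rho(0))$.
\end{theorem}

\begin{theorem}[Forward $H^1$ Scattering]\label{thm2}
Whenever $\|(u_0,u_1)\|_X\le\e_0$, there are $S_1\in L^2$ and $S_2\in H^1$ such that
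\[
\Big\|u(t)-\frac{\sin Bt}{B}S_1-\cos Bt\,S_2\Big\|_{H^1}\lesssim(1+t)^{-1/4}.
\]
The same bound holds with $\eta$ in place of $u$.
\end{theorem}

The hypothesis in Theorem \ref{thm1}(b) is optimal up to the value of $K$.

\begin{proposition}\label{propcounter}
There is $c>0$ such that for every small $\e$ there are data with
\[
\|(u_0,u_1)\|_X\le\e,\qquad|\la u_0,\psi\ra|\ge c\e^3,\qquad\lim_{t\to+\infty}t^{1/4}\rho(t)=0 .
\]
\end{proposition}

\begin{remark}
Theorems \ref{thm1} and \ref{thm2} correspond to Theorems 1.2--1.4 of \cite{AS}. There \eqref{twosided} is stated for sufficiently small data with $\la u_0,\psi\ra\ne0$. If this means a fixed profile multiplied by a small parameter, then $\rho(0)$ is comparable to $\e$ and Theorem \ref{thm1}(b) applies. If the smallness threshold is meant to be independent of the profile, the statement is false, even for large $t$ only, by Proposition \ref{propcounter}.

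The estimate of the term $II$ in \cite[Section 5]{AS} uses implicitly that $\rho(0)$ is comparable to the size of the data. That condition is imposed explicitly in \cite{LLY}, where the need for some such hypothesis is pointed out, following Tsai and Yau \cite{TY}.
\end{remark}

\begin{remark}
The $L^8$ bound is printed in \cite{AS} without a constant. It is the $O(t^{-3/4})$ bound of \cite{SW}, and we read it in that sense. Hypothesis (V2) of \cite{SW,AS}, on $(x\cdot\nabla)^lV$ for $l\le10$, is not needed here.
\end{remark}

\subsection{Main Difficulties}
Apart from local well-posedness, we quote only the two linear theorems in Section \ref{sec:linear}. No nonlinear estimate from earlier work is used. There are two questions to answer.
\begin{itemize}
\item Question 1: How can the radiation be controlled, when its $L^8$ estimate loses a derivative and $u$ decays only like $t^{-1/4}$?
\item Question 2: How can the damping be separated from larger oscillating terms?
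\end{itemize}

\subsubsection{Question 1}
As in \cite{SW}, we supplement $L^8$ by a norm that carries a derivative. We choose $W^{1,10/3}$. This space is an algebra, and the Duhamel operator loses no derivative in it. (The exponent $10/3$ is classical in small data scattering \cite{St}.) A single H\"older inequality then bounds $u^3$ in every space we need, so $\eta$ does not have to be split. It also gives $u^3\in L^2_tW^{1,8/7}_x$, and scattering follows from the standard $TT^*$ argument. The $L^2$ identity in \cite[Section 6]{AS} is a differential form of that argument.

\subsubsection{Question 2}
We differentiate the energy of the \emph{anharmonic} oscillator, so the cubic self-interaction cancels exactly. The radiation acts back on the oscillator through an integrable memory kernel. Against this kernel we replace the past of $a$ by a harmonic oscillation, and $\Gamma$ appears by Fourier inversion. One polynomial correction of the energy then leaves the scalar equation $J'\approx-\frac\kappa2J^3$. Normal form changes of variables, singular resolvents, weighted estimates, and bounds on $\theta''$ or $\partial_t\eta$ are all avoided.

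Several ingredients have precedents. The decomposition of $u$ and the complex amplitude come from \cite{SW}, and the comparison function $r$ below is the parametrix of \cite{AS}. Cuccagna and Maeda \cite{CM} also obtain the golden rule by differentiating an energy. The treatment of the memory term is the Markov approximation of weak coupling theory \cite{Da}. The polynomial correction is one step of classical averaging, a method also used in \cite{LP}.

\section{Background}

\subsection{Setup}
Projecting \eqref{NLKG} onto $\psi$ gives $a''+\Om^2a=F$, where $F=\lambda\la u^3,\psi\ra$. Hence
\begin{equation}\label{zeq}
z'=i\Om z+\frac{F}{2i\Om},\qquad a=z+\bar z,\qquad a'=i\Om(z-\bar z).
\end{equation}
For the radiation, Duhamel's formula reads
\begin{equation}\label{duhamel}
\eta(t)=\eta_1(t)+\lambda\int_0^t\frac{\sin B(t-s)}{B}P_cu^3(s)\,ds,\qquad
\eta_1(t)=\cos Bt\,P_cu_0+\frac{\sin Bt}{B}P_cu_1 .
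\end{equation}

Let $Y=W^{1,10/3}(\R^3)$. Then $H^2\subset Y\subset L^p$ for $\frac{10}3\le p\le\infty$. The eigenfunction $\psi\in H^2$ decays exponentially, so it lies in $Y$ and in every $L^p$. H\"older's inequality with $\frac1q=\frac3{10}+\frac2p$ gives
\begin{equation}\label{product}
\|f_1f_2f_3\|_{W^{1,q}}\lesssim\|f_1\|_Y\|f_2\|_Y\|f_3\|_Y\qquad\text{for }\tfrac{10}9\le q\le\tfrac{10}3 .
\end{equation}
We use $q=\frac87$, $\frac{10}7$ and $2$.

Since $V$ is bounded and $B\ge\Om$, we have $\|Bf\|_{L^2}\approx\|f\|_{H^1}$ and $\|B^2f\|_{L^2}\approx\|f\|_{H^2}$. By \eqref{product} with $q=2$ and the contraction principle, \eqref{NLKG} is locally well posed in $H^2\times H^1$, and the solution continues as long as $\|u\|_Y$ stays bounded.

\subsection{Linear Estimates}\label{sec:linear}
Let $B_0=(-\Delta+m^2)^{1/2}$. The following results are also recalled in \cite[Theorems 2.1 and 2.2]{SW}.

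\begin{theorem}[\cite{Br,GV}]\label{thmfree}
Let $2\le p<\infty$, $\frac1p+\frac1{p'}=1$ and $\alpha=\frac12-\frac1p$. Then
\[
\|e^{iB_0t}f\|_{L^p}\le C_p\,|t|^{-\alpha}(1+|t|)^{-2\alpha}\|B_0^{5\alpha}f\|_{L^{p'}} .
\]
\end{theorem}

\begin{theorem}[\cite{Ya}]\label{thmwave}
Assume {\rm(H1)}, and that zero is neither an eigenvalue nor a resonance of $-\Delta+V$. Then the wave operator $\mathcal W=\operatorname{s-lim}_{t\to\infty}e^{iB^2t}e^{-iB_0^2t}$ and its adjoint are bounded on $W^{n,p}$ for $n=0,1,2$ and $1<p<\infty$. For bounded Borel functions $\varphi$, we have $\varphi(B)P_c=\mathcal W\varphi(B_0)\mathcal W^*$.
\end{theorem}

Set $k(t)=|t|^{-3/8}(1+|t|)^{-3/4}$, and note that $k\in L^1(\R)$. For $j=0,1$ we have
\begin{align}
\|e^{iBt}B^{-j}P_cf\|_{Y}&\lesssim|t|^{-3/5}\|f\|_{W^{2-j,10/7}},\label{linY}\\
\|e^{iBt}B^{-j}P_cf\|_{L^8}&\lesssim k(t)\|f\|_{W^{2-j,8/7}},\label{lin8}\\
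|\la e^{iBt}P_cf_1,f_2\ra|&\lesssim k(t)\|f_1\|_{W^{1,8/7}}\|f_2\|_{W^{1,8/7}}.\label{linTT}
\end{align}
Indeed, by Theorem \ref{thmwave} it suffices to prove these for $B_0$. The first is Theorem \ref{thmfree} with $p=\frac{10}3$, where $5\alpha=1$. The second is the case $p=8$, where $5\alpha=\frac{15}8<2$. The third follows from the second, applied to $\la e^{iB_0t}B_0^{-1}f_1,B_0f_2\ra$.

Using \eqref{linY} and \eqref{lin8} for $t\ge1$, and $\|\eta_1\|_{H^2}\lesssim\e$ for $t\le1$, we get
\begin{equation}\label{eta1}
\|\eta_1(t)\|_Y\lesssim\e(1+t)^{-3/5},\qquad\|\eta_1(t)\|_{L^8}\lesssim\e(1+t)^{-9/8}.
\end{equation}

\section{Parametrix and Radiation Estimates}

The constant $K\ge1$ will be fixed in Section \ref{sec:boot}. We always take $\e$ small, with $K\e^2\le1$, and implicit constants do not depend on $K$. Define
\[
r_0=\max\{\rho(0),K\e^3\},\qquad r(t)=\frac{r_0}{(1+\kappa r_0^4t)^{1/4}},\qquad g(t)=\frac{\e}{(1+t)^{9/8}} .
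\]
Then $r'=-\frac\kappa4r^5$, $r\le r_0\lesssim\e$ and $r\lesssim(1+t)^{-1/4}$. The function $t^{1/4}r(t)$ increases to $\kappa^{-1/4}$, so
\begin{equation}\label{slow}
r(s)\le(t/s)^{1/4}r(t)\quad\text{for }0<s\le t,\qquad t\,r(t)^4\le\kappa^{-1}.
\end{equation}
Write $(f_1*f_2)(t)=\int_0^tf_1(t-s)f_2(s)\,ds$, and put $\ell(t)=(1+t)^{1/10}k(t)\ge k(t)$.

\begin{lemma}\label{lemconv}
For $\gamma\in\{3,\frac{16}5\}$,
\[
\ell*r^\gamma\lesssim r^\gamma,\qquad k*g\lesssim g,\qquad t^{-3/5}*(r^3+g)\lesssim r^{7/5}+g^{1/2}.
\]
\end{lemma}

\begin{proof}
Since $\frac98-\frac1{10}>1$, the function $\ell$ is integrable and $t\ell(t)$ is bounded. Split the integral at $s=t/2$ and use \eqref{slow}:
\[
(\ell*r^\gamma)(t)\lesssim r(t)^\gamma\Big(\frac1t\int_0^{t/2}(t/s)^{\gamma/4}ds+\|\ell\|_{L^1}\Big)\lesssim r(t)^\gamma .
\]
Also by \eqref{slow}, $t^{-3/5}*r^3\lesssim t^{2/5}r^3\lesssim r^{7/5}$.

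For $t\le1$, both convolutions with $g$ are $O(\e)$. For $t\ge1$, we split at $t/2$ and use $\|g\|_{L^1}\lesssim\e$ to get
\[
k*g\lesssim\e k(t)+g(t)\lesssim g(t),\qquad
t^{-3/5}*g\lesssim\e t^{-3/5}+t^{2/5}g(t)\lesssim\e t^{-3/5}.
\]
Finally, $\e(1+t)^{-3/5}\le g(t)^{1/2}$, because $\frac35>\frac9{16}$.
\end{proof}

Our bootstrap assumption, on an interval $[0,T]$, is
\begin{equation}\label{boot}
\rho\le2r,\qquad\|\eta\|_Y\le r+g^{1/3}.
\end{equation}

\begin{proposition}\label{proprad}
Under \eqref{boot}, the following hold on $[0,T]$:
\begin{gather}
\|u^3\|_{W^{1,8/7}}+\|\eta\|_{L^8}\lesssim r^3+g,\qquad\|\eta\|_Y\lesssim r^{7/5}+g^{1/2},\label{rad1}\\
|F|\lesssim r^3+g^3,\qquad\|u^3-a^3\psi^3\|_{W^{1,8/7}}\lesssim r^{16/5}+g.\label{rad2}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{boot} and \eqref{product}, $\|u^3\|_{W^{1,q}}\lesssim r^3+g$ for $q=\frac87$ and $q=\frac{10}7$. Insert this in \eqref{duhamel}. Then \eqref{rad1} follows from \eqref{linY}, \eqref{lin8}, \eqref{eta1} and Lemma \ref{lemconv}.

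Next, $|F|\lesssim\|u\|_{L^8}^3\lesssim(r+g)^3$. Using \eqref{product} again, and $r^2g^{1/2}\le r^4+g$, we find
\[
\|u^3-a^3\psi^3\|_{W^{1,8/7}}\lesssim r^2\|\eta\|_Y+\|\eta\|_Y^3\lesssim r^{17/5}+r^2g^{1/2}+g^{3/2}\lesssim r^{16/5}+g.\qedhere
\]
\end{proof}

\section{An Energy Approach to the Damping}

\subsection{The Memory Term}
Define, for $\tau\in\R$ and $z\in\mathbb C$,
\[
G(\tau)=\Big\la\frac{\sin B\tau}{B}P_c\psi^3,\psi^3\Big\ra,\qquad
b_z(\tau)=\big(ze^{i\Om\tau}+\bar ze^{-i\Om\tau}\big)^3 .
\]
By \eqref{lin8}, $|G|\lesssim k$. Let $\mu$ be the spectral measure of $P_c\psi^3$ for $B$. It is supported in $[m,\infty)$, and $G(\tau)=\int\omega^{-1}\sin(\omega\tau)\,d\mu(\omega)$. Since $G$ is integrable, Fourier inversion shows that $\mu$ has a continuous density. This density is by definition $\la P_c\psi^3,\delta(B-\omega)P_c\psi^3\ra$, and it equals $\frac{2\omega}\pi\int_0^\infty G(\tau)\sin(\omega\tau)\,d\tau$ for $\omega>0$. Therefore
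\begin{equation}\label{FGR}
\int_0^\infty G(\tau)\sin(3\Om\tau)\,d\tau=\frac\Gamma2,\qquad\int_0^\infty G(\tau)\sin(\Om\tau)\,d\tau=0 .
\end{equation}

\begin{lemma}\label{lemmemory}
Under \eqref{boot}, for $t\in[0,T]$,
\[
\la\eta(t),\psi^3\ra=\lambda\int_0^\infty G(\tau)\,b_{z(t)}(-\tau)\,d\tau+O\big(r(t)^{16/5}+g(t)\big).
\]
\end{lemma}

\begin{proof}
Pair \eqref{duhamel} with $\psi^3$ and replace $u^3$ by $a^3\psi^3$. By \eqref{lin8}, \eqref{eta1}, \eqref{rad2} and Lemma \ref{lemconv},
\[
\la\eta,\psi^3\ra=\lambda\,G*a^3+O(r^{16/5}+g).
\]
For $0\le s\le t$, let $D=|z(s)-e^{i\Om(s-t)}z(t)|$. Then $D\le4r(s)$. By \eqref{zeq} and \eqref{rad2}, we also have
\[
D\lesssim\int_s^t|F|\lesssim(t-s)r(s)^3+g(s).
\]
Since $\min(A_1,A_2)\le A_1^{9/10}A_2^{1/10}$, these two bounds give $D\lesssim(t-s)^{1/10}r(s)^{6/5}+g(s)$. Hence
\[
|a(s)^3-b_{z(t)}(s-t)|\lesssim r(s)^2D\lesssim(t-s)^{1/10}r(s)^{16/5}+g(s),
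\]
and Lemma \ref{lemconv} yields
\[
(G*a^3)(t)=\int_0^tG(\tau)\,b_{z(t)}(-\tau)\,d\tau+O(r^{16/5}+g).
\]
The remaining integral over $\tau>t$ is $O(r^3(1+t)^{-1/8})$. By Young's inequality and $r\lesssim\e$,
\[
r^3(1+t)^{-1/8}=\big(r^{13/4}\big)^{8/9}\big(r(1+t)^{-9/8}\big)^{1/9}\lesssim r^{16/5}+g.\qedhere
\]
\end{proof}

\subsection{The Resonant Damping Term}

\begin{proposition}\label{propJ}
There is a real polynomial $J(z,\bar z)=|z|^2+O(|z|^4)$, depending only on $V,m,\lambda$, such that under \eqref{boot} the function $J(t)=J(z(t),\bar z(t))$ satisfies
\begin{equation}\label{Jeq}
J'=-\frac\kappa2J^3+O(R),\qquad R:=r^{31/5}+r^3g+rg^3 .
\end{equation}
\end{proposition}

\begin{proof}
Up to the factor $2\Om^2$, the energy of the anharmonic oscillator is
\[
E=|z|^2-\frac{\lambda}{8\Om^2}\|\psi\|_{L^4}^4\,a^4 .
\]
Since $(|z|^2)'=a'F/(2\Om^2)$, we have the exact identity
\[
E'=\frac{\lambda a'}{2\Om^2}\la u^3-a^3\psi^3,\psi\ra
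=\frac{\lambda}{2\Om^2}\Big[(a^3)'\la\eta,\psi^3\ra+3aa'\la\eta^2,\psi^2\ra+a'\la\eta^3,\psi\ra\Big].
\]
By \eqref{rad1}, the last two terms are $O(r^2(r^3+g)^2+r(r^3+g)^3)$. This is $O(R)$, because $r^2g^2\le r^3g+rg^3$. By \eqref{zeq}, $(a^3)'(t)=b_{z(t)}'(0)=O(r^3)$. Lemma \ref{lemmemory} therefore gives $E'=Q(z)+O(R)$, where
\[
Q(z)=\frac{\lambda^2}{2\Om^2}\int_0^\infty G(\tau)\,b_z'(0)\,b_z(-\tau)\,d\tau=\sum_{j=0}^6q_jz^j\bar z^{6-j}.
\]
The polynomial $Q$ is real, so $\bar q_j=q_{6-j}$.

Only $q_3$ has to be computed. Write $b_z(\tau)=\sum_{n=\pm1,\pm3}c_ne^{in\Om\tau}$, with $c_3=z^3$, $c_1=3z^2\bar z$ and $c_{-n}=\bar c_n$. The $|z|^6$ term of $b_z'(0)b_z(-\tau)$ is
\[
\sum_nin\Om|c_n|^2e^{in\Om\tau}=-\Om|z|^6\big(6\sin3\Om\tau+18\sin\Om\tau\big).
\]
By \eqref{FGR}, $q_3=-3\lambda^2\Gamma/(2\Om)=-\kappa/2$.

The other monomials are time derivatives up to small errors. Indeed, by \eqref{zeq} and \eqref{rad2},
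\[
(z^j\bar z^{6-j})'=i\Om(2j-6)z^j\bar z^{6-j}+O\big(r^5(r^3+g^3)\big).
\]
So the real polynomial
\[
J=E-\sum_{j\ne3}\frac{q_j}{i\Om(2j-6)}\,z^j\bar z^{6-j}
\]
satisfies $J'=-\frac\kappa2|z|^6+O(R)$. Since $|z|^6=J^3+O(r^8)$, we obtain \eqref{Jeq}.
\end{proof}

\section{Bootstrap Argument}\label{sec:boot}

\subsection{Comparison with the Parametrix}
Assume \eqref{boot} and set $w=J/r^2$. Then
\begin{equation}\label{wrho}
w=(\rho/r)^2\big(1+O(\e^2)\big)\ge0 .
\end{equation}
From \eqref{Jeq} and $(r^2)'=-\frac\kappa2r^6$ we get
\[
\Big|w'+\frac\kappa2r^4w(w+1)(w-1)\Big|\le h,\qquad h:=C_0\Big(r^{21/5}+rg+\frac{g^3}{r}\Big),
\]
where $C_0$ depends only on $V,m,\lambda$. Multiply by the sign of $w-1$ and integrate. For $0\le s\le t\le T$,
\begin{equation}\label{key}
|w(t)-1|+\frac\kappa2\int_s^tr^4w(w+1)|w-1|\le|w(s)-1|+\int_s^th .
\end{equation}
Since $r'=-\frac\kappa4r^5$, we have $\int_0^\infty r^{21/5}dt=\frac{20}\kappa r_0^{1/5}$. Also $r\lesssim\e$ and $1/r\lesssim(1+t)^{1/4}/r_0$. Thus
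\begin{equation}\label{hint}
\int_0^\infty h\lesssim\e^{1/5}+\frac{\e^3}{r_0}\le\e^{1/5}+\frac1K .
\end{equation}
We now fix $K$ large, and then $\e_0$ small, so that $\int_0^\infty h\le\frac1{10}$.

\subsection{Closing the Bootstrap}
Both inequalities in \eqref{boot} are strict at $t=0$, because $\rho(0)\le r_0$ and $\|\eta(0)\|_Y\lesssim\e$. Suppose they hold on $[0,T]$. By \eqref{wrho} we have $|w(0)-1|\le1$, so \eqref{key} gives $w\le2+\frac1{10}<\frac94$. For small $\e$, it follows from \eqref{wrho} and \eqref{rad1} that
\[
\rho\le\tfrac32r,\qquad\|\eta\|_Y\le\tfrac12\big(r+g^{1/3}\big)\qquad\text{on }[0,T].
\]
This improves \eqref{boot}. By continuity, the solution exists for all $t\ge0$, and all the estimates above hold on $[0,\infty)$.

\subsection{Proof of Theorem \ref{thm1}}
(a) The two upper bounds follow from $\rho\le\frac32r$ and \eqref{rad1}. By \eqref{key}, the function $|w(t)-1|+\int_t^\infty h$ is nonincreasing. So $|w-1|$ converges, and since $w$ is continuous, $w$ has a limit $w_\infty\ge0$. The integral on the left of \eqref{key} stays bounded, while $\int_0^\infty r^4=\infty$. This forces $w_\infty\in\{0,1\}$. Finally, $J/\rho^2\to1$ as $z\to0$, and $(\kappa t)^{1/4}r(t)\to1$. Hence $(\kappa t)^{1/2}\rho(t)^2\to w_\infty$.

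(b) Now $r_0=\rho(0)$, so $|w(0)-1|\lesssim\e^2$. By \eqref{wrho} and \eqref{key},
\[
\Big|\frac{\rho(t)^2}{r(t)^2}-1\Big|\le\int_0^\infty h+O(\e^2)\le\frac1{10}+O(\e^2).
\]
This proves \eqref{twosided} and, by \eqref{hint}, the sharper constants. In particular $z$ never vanishes, so $\theta$ can be chosen $C^1$, with $\theta'=\operatorname{Im}(z'/z)$. By \eqref{zeq} and \eqref{rad2},
\[
|\theta'-\Om|\le\frac{|F|}{2\Om\rho}\lesssim r^2+\frac{g^3}{r}\lesssim(1+t)^{-1/2}+h .
\]
Integrating gives $\theta(t)-\Om t=O(t^{1/2})$. \qed

\section{Forward $H^1$ Scattering}

We prove Theorem \ref{thm2}. By \eqref{rad1}, $N(s):=\|u^3(s)\|_{W^{1,8/7}}\lesssim(1+s)^{-3/4}$. For $0\le t_1\le t_2$, expand the square and apply \eqref{linTT} and Young's convolution inequality:
\begin{align*}
\Big\|\int_{t_1}^{t_2}e^{-iBs}P_cu^3(s)\,ds\Big\|_{L^2}^2
&\lesssim\int_{t_1}^{t_2}\!\!\int_{t_1}^{t_2}k(s-s')N(s)N(s')\,ds\,ds'\\
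&\le\|k\|_{L^1(\R)}\int_{t_1}^{t_2}N^2\lesssim(1+t_1)^{-1/2}.
\end{align*}
The function $\xi=\partial_t\eta+iB\eta$ satisfies $(e^{-iBt}\xi)'=\lambda e^{-iBt}P_cu^3$. So $e^{-iBt}\xi(t)$ has a limit $\xi_+$ in $L^2$, and
\[
\|\xi(t)-e^{iBt}\xi_+\|_{L^2}\lesssim(1+t)^{-1/4}.
\]
Write $\xi_+=S_1+iBS_2$ with real $S_1\in L^2$ and $S_2\in H^1$. Explicitly,
\[
S_1=P_cu_1+\lambda\int_0^\infty\cos Bs\,P_cu^3\,ds,\qquad
S_2=P_cu_0-\lambda\int_0^\infty\frac{\sin Bs}{B}P_cu^3\,ds .
\]
The imaginary part of $\xi-e^{iBt}\xi_+$ is $B\big(\eta-\frac{\sin Bt}{B}S_1-\cos Bt\,S_2\big)$. This proves the bound for $\eta$. The bound for $u$ follows from $\|a\psi\|_{H^1}\lesssim(1+t)^{-1/4}$. \qed

\appendix

\section{Solutions with Faster Decay}

This appendix proves Proposition \ref{propcounter} by a standard topological shooting argument. It is not used in the proofs above. Fix real $\phi,\chi\in C_c^\infty(\R^3)$ with
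\[
\la\chi,\psi\ra=1,\qquad\la\phi,\psi\ra=0,\qquad\la\phi^3,\psi\ra\ne0,\qquad\|(\phi,0)\|_X=\tfrac12 .
\]
For $\phi$, one can take a tall narrow bump minus a low wide bump, inside a ball where $\psi$ does not vanish. Constants may now depend on $\phi$, $\chi$ and $K$.

For $\zeta$ in the disc $\mathcal D=\{\zeta\in\mathbb C:|\zeta|\le K\e^3\}$, let $u^\zeta$ be the solution with data
\[
u_0=\e\phi+2(\operatorname{Re}\zeta)\chi,\qquad u_1=-2\Om(\operatorname{Im}\zeta)\chi .
\]
For small $\e$ these data have norm at most $\e$, and $z^\zeta(0)=\zeta$. So $r_0=K\e^3$, and the functions $r$ and $h$ do not depend on $\zeta$.

The map $(t,\zeta)\mapsto z^\zeta(t)$ is continuous. By Theorem \ref{thm1}(b), it never vanishes for $\zeta\in\partial\mathcal D$. Hence for each $n\in\mathbb N$ the loop $\partial\mathcal D\ni\zeta\mapsto z^\zeta(n)$ has winding number one, and $z^{\zeta_n}(n)=0$ for some $\zeta_n\in\mathcal D$. Then $w^{\zeta_n}(n)=0$, and \eqref{key} gives
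\[
1\le|w^{\zeta_n}(s)-1|+\int_s^\infty h\qquad\text{for }0\le s\le n .
\]
Let $\zeta$ be a limit point of $(\zeta_n)$. The same inequality holds for $w^\zeta$ and all $s\ge0$, so $w^\zeta$ does not tend to $1$. By Theorem \ref{thm1}(a), the solution $u=u^\zeta$ satisfies $t^{1/4}\rho(t)\to0$.

It remains to shift time. Let $v=\cos Bt\,\phi$. On $[0,1]$, the local theory gives $\|u\|_{H^2}+\|\partial_tu\|_{H^1}\lesssim\e$ and $\|u-\e v\|_{H^2}\lesssim\e^3$. Hence
\[
a''+\Om^2a=\lambda\e^3\la v^3,\psi\ra+O(\e^5)\qquad\text{on }[0,1].
\]
Since $\la v(0)^3,\psi\ra\ne0$, there is $\beta\in C_c^\infty(0,1)$, independent of $\e$, with $\int\beta\la v^3,\psi\ra\,dt\ne0$. Testing against $\beta$ gives $|\int(\beta''+\Om^2\beta)a\,dt|\gtrsim\e^3$. So $|a(t_0)|\gtrsim\e^3$ for some $t_0\in[0,1]$.

By finite speed of propagation, $(u,\partial_tu)(t_0)$ is supported in a fixed ball. Its $X$ norm is therefore at most $C\e$. After renaming $C\e$ as $\e$, the solution $u(t_0+\cdot)$ has all the required properties. \qed

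\end{document}
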